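\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=violet,linkcolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cave}{cave}
\DeclareMathOperator{\HS}{HS}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
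\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Rank inequalities for the syzygies of polymatroidal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cid-Ruiz, Matherne, and Shapiro proved that the homological shift ideals of a polymatroidal ideal are polymatroidal, and that the M\"obius support of a polymatroid is a generalized polymatroid.
We give a short elementary proof of their full theorem.
The new step is a description of the M\"obius support by linear inequalities, from which the exchange property follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{polymatroid} $\sP$ on $[p]=\{1,\ldots,p\}$ is specified by a monotone submodular \emph{rank function} $f\colon 2^{[p]}\to\NN$ with $f(\varnothing)=0$.
Its \emph{rank} is $r=f([p])$, and a vector $\bm\in\NN^p$ is a \emph{cage} for it if $f(\{i\})\le m_i$ for every $i$.
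Writing $\bv(J)=\sum_{j\in J}v_j$ and $|\bv|=\bv([p])$, its independence and base polytopes are
\[
I(\sP)=\big\{\bv\in\RR_{\ge0}^p \mid \bv(J)\le f(J)\text{ for all }J\subseteq[p]\big\},
\qquad
B(\sP)=\big\{\bv\in I(\sP)\mid |\bv|=r\big\}.
\]
The lattice points of $B(\sP)$ are the \emph{bases}, and we identify $\sP$ with its set of bases.
A set $\mathscr{C}\subset\NN^p$ whose largest coordinate sum is $d$ is a \emph{generalized polymatroid} if its homogenization $\{(d-|\bn|,\bn)\mid\bn\in\mathscr{C}\}$ is a polymatroid.

Fix a field $\Bbbk$ and let $R=\Bbbk[x_1,\ldots,x_p]$.
The \emph{polymatroidal ideal} of $\sP$ is $I_\sP=(\bx^\bb\mid\bb\in\sP)\subseteq R$; the zero ideal also counts as polymatroidal.
Let $F_i=\bigoplus_j R(-\ba_{i,j})$ be the $i$-th module in the minimal $\ZZ^p$-graded free resolution of $I_\sP$.
The \emph{homological shift ideals} and the \emph{$K$-polynomial} of $I_\sP$ are
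\[
\HS_i(I_\sP)=\big(\bx^{\ba_{i,j}}\big)_j
\qquad\text{and}\qquad
\mathcal{K}(I_\sP;\bt)=\sum_{i,j}(-1)^i\,\bt^{\ba_{i,j}}.
\]
The \emph{M\"obius function} $\mu_\sP\colon\ZZ^p\to\ZZ$ vanishes outside $I(\sP)$, and on $I(\sP)$ it is determined by the recursion\footnote{Vectors are compared coordinatewise. In \cite{CMS} the range of summation is written with $\bn+\ZZ_{>0}^p$, which is to be read as in \eqref{eq_mobius}; compare \cite[\S3]{Sha}.}
\begin{equation}\label{eq_mobius}
\mu_\sP(\bn)\;=\;1-\sum_{\bw\ge\bn,\ \bw\ne\bn}\mu_\sP(\bw).
\end{equation}
In particular, it equals $1$ on bases. The set where it is nonzero is the \emph{M\"obius support} of $\sP$.

This note concerns two former conjectures.

\begin{conjecture}[Bandari -- Bayati -- Herzog \cite{Bay,HMRZ}]\label{conj1}
For every $i\ge0$, the ideal $\HS_i(I_\sP)$ is polymatroidal.
\end{conjecture}

\begin{conjecture}[Castillo -- Cid-Ruiz -- Mohammadi -- Monta\~no \cite{CCMM}]\label{conj2}
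Every polymatroid has a generalized polymatroid as its M\"obius support.
\end{conjecture}

The early results on Conjecture~\ref{conj1} covered matroids \cite{Bay}, the strong exchange property \cite{HMRZ}, the case $i=1$ \cite{Fic}, and rank two \cite{FH}.
Those on Conjecture~\ref{conj2} covered realizable polymatroids and matroids \cite{CCMM,EL}.
Cid-Ruiz, Matherne, and Shapiro \cite{CMS} then proved both conjectures by means of the \emph{cave polynomial}
\[
\cave_\sP(\bt)\;=\;\sum_{\bb\in\sP}\bt^\bb\prod_{i=1}^{p-1}\Big(1-\max_{j>i}\big\{\one_{B(\sP)}(\bb-\be_i+\be_j)\big\}\,t_i^{-1}\Big),
\]
where $\one_K$ is the indicator function of $K\subseteq\RR^p$.
Recall that a function $\varphi$ from polymatroids with cage $\bm$ to an abelian group is \emph{valuative} if every integer relation $\sum_k a_k\one_{B(\sP_k)}=0$ implies $\sum_k a_k\varphi(\sP_k)=0$.

\begin{headthm}[{\cite[Theorem A]{CMS}}]\label{thmA}
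Let $\sP$ be a polymatroid of rank $r$ with cage $\bm$, and let $\sP^\vee=\bm-\sP$ be its dual.
\begin{enumerate}
\item[(i)] The exponents that occur in $\cave_\sP(\bt)$ form a generalized polymatroid.
\item[(ii)] One has $\cave_\sP(\bt)=\sum_{\bn\in\NN^p}\mu_\sP(\bn)\,\bt^\bn$. Hence Conjecture~\ref{conj2} is true.
\item[(iii)] One has $\mathcal{K}(I_\sP;\bt)=\bt^\bm\cave_{\sP^\vee}(t_1^{-1},\ldots,t_p^{-1})$ and
\[
\HS_i(I_\sP)=\big(\bx^\ba \mid \ba\in\NN^p,\ |\ba|=r+i,\ \mu_{\sP^\vee}(\bm-\ba)\ne0\big).
\]
Moreover, Conjecture~\ref{conj1} is true.
\item[(iv)] The assignment $\sP\mapsto\cave_\sP(\bt)$ is valuative.
\end{enumerate}
\end{headthm}

The difficult part is (i).
The proof in \cite{CMS} shows that the support is a \emph{cave} and then applies the theorem that caves are generalized polymatroids \cite[Theorem 5.18]{CCMM}.
To verify the cave axioms, it passes to $K$-classes on a product of projective spaces, reduces to realizable polymatroids by valuativity \cite{DF}, and uses Brion's degeneration \cite{Bri}, Bertini's theorem, and Lorentzian polynomials.
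Shapiro \cite{Sha} later gave combinatorial proofs of the identity in (ii) and of the behavior of the coefficients under truncation.
This removes the geometry from those steps, but it leaves (i) resting on the theorem about caves.

We avoid caves, and all the other tools just listed, by determining the support explicitly.
Put
\[
g(J)\;=\;r-f([p]\setminus J),
\]
so that $g(J)\le\bv(J)\le f(J)$ for all $\bv\in B(\sP)$.

\begin{headthm}\label{thmB}
A vector $\bn\in\ZZ^p$ satisfies $\mu_\sP(\bn)\ne0$ if and only if
\begin{equation}\label{eq_ineq}
g(J)-|J|\;<\;\bn(J)\;\le\;f(J)\qquad\text{for every nonempty }J\subseteq[p].
\end{equation}
\end{headthm}

To our knowledge this description is new.
Its proof is a single extremal choice of a base.
After homogenization, the bounds in \eqref{eq_ineq} are submodular on every pair of sets that does not cover the ground set, and this is enough for the exchange property.

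The other ingredients are familiar.
Lemmas~\ref{lem_tight} and~\ref{lem_extend} use Edmonds' method of tight sets \cite{Edm}; the first is an easy case of the theory of crossing submodular functions \cite{Fuj,FT}.
Lemma~\ref{lem_lex} and the resolution built from it are the linear quotients argument of Herzog and Takayama \cite{HT}, and the sets $L(\bb)$ below are K\'alm\'an's internally inactive elements \cite{Kal} for the reversed order.
The cancellation in Proposition~\ref{prop_mobius} is a condensed form of the one in \cite{Sha}.
Part (iv) rests, as in \cite{CMS}, on a valuation of the kind found in \cite{AFR}.
Finally, the strict inequalities in \eqref{eq_ineq} have the shape of Postnikov's dragon marriage condition \cite{Pos} and of the dragon Hall--Rado condition \cite[\S2]{EL}.

\section{Proofs of the theorems}

We keep the notation of the introduction.
Write $\be_S=\sum_{i\in S}\be_i$, and write $\bb'\prec\bb$ if $b_i'<b_i$ at the first coordinate where the two vectors differ.

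\begin{remark}\label{rem_facts}
Apart from the Koszul complex and the horseshoe lemma, we quote only three textbook facts.
\begin{enumerate}
\item[(a)] A nonempty finite set $\sQ\subset\NN^E$ with constant coordinate sum is a polymatroid if and only if it has the \emph{exchange property}: whenever $\bu,\bv\in\sQ$ and $u_i>v_i$, there is $j$ with $u_j<v_j$ and $\bu-\be_i+\be_j\in\sQ$.
Its rank function is then $J\mapsto\max_{\bu\in\sQ}\bu(J)$. See \cite{HH} or \cite[Chapter 4]{Mur}.
\item[(b)] If $\sP$ is a polymatroid with cage $\bm$, then so is $\bm-\sP$, with rank function $J\mapsto\bm(J)-g(J)$. See \cite[\S44.6f]{Sch}.
\item[(c)] On the span of the indicator functions of closed convex subsets of $\RR^p$ there is a linear functional $\chi$, the Euler characteristic, with $\chi(\one_K)=1$ for each nonempty closed convex set $K$. See \cite[Theorem I.7.4]{Bar}.
\end{enumerate}
\end{remark}

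Suppose that $F$ is a set function and that $\bu(X)\le F(X)$ for all $X$.
Call $X$ \emph{tight} for $\bu$ if equality holds.
If $X$ and $Y$ are tight and satisfy
\begin{equation}\label{eq_sub}
F(X\cap Y)+F(X\cup Y)\;\le\;F(X)+F(Y),
\end{equation}
then $X\cup Y$ is tight, because
\[
\bu(X\cup Y)=\bu(X)+\bu(Y)-\bu(X\cap Y)\ \ge\ F(X)+F(Y)-F(X\cap Y)\ \ge\ F(X\cup Y).
\]
We apply the next lemma twice, first to $\sP$ and then to its homogenized M\"obius support.

\begin{lemma}\label{lem_tight}
Let $E$ be a finite set, and let $F\colon2^E\to\ZZ$ satisfy $F(\varnothing)=0$ and \eqref{eq_sub} whenever $X\cup Y\ne E$. Set
\[
\sQ(F)=\big\{\bu\in\ZZ^E\mid \bu(E)=F(E)\text{ and }\bu(X)\le F(X)\text{ for all }X\subseteq E\big\}.
\]
For $\bu\in\sQ(F)$ and $i\in E$, let $T=\{j\in E\mid\bu-\be_i+\be_j\in\sQ(F)\}$, a set that contains $i$.
Then $E\setminus T$ is tight for $\bu$.
Consequently, $\sQ(F)$ has the exchange property.
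\end{lemma}

\begin{proof}
By integrality, $j\notin T$ exactly when some tight set contains $j$ but not $i$.
So $E\setminus T$ is the union of the tight sets that avoid $i$.
Two such sets never cover $E$, so this family is closed under unions. It contains $\varnothing$, and hence $E\setminus T$ is tight.

Now let $\bv\in\sQ(F)$ with $u_i>v_i$.
We have $\bv(E\setminus T)\le\bu(E\setminus T)$, and so $\bv(T)\ge\bu(T)$.
Since $i\in T$, some $j\in T$ has $u_j<v_j$.
\end{proof}

Note that $\sQ(f)=\sP$: any $\bu\in\sQ(f)$ is nonnegative, because $u_i\ge g(\{i\})\ge0$.
For $F=f$, the tightness in Lemma~\ref{lem_tight} says that $\bu(T)=g(T)$.

\begin{lemma}\label{lem_extend}
If $\bn\in\ZZ^p$ satisfies $\bn(J)\le f(J)$ for all $J\subseteq[p]$, then $\bn\le\bb$ for some $\bb\in\sP$.
\end{lemma}

\begin{proof}
Take a maximal integer vector $\bb\ge\bn$ satisfying the same inequalities.
Every $i$ lies in a set that is tight for $\bb$, so the union $[p]$ of these sets is tight. Thus $\bb\in\sQ(f)=\sP$.
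\end{proof}

For a base $\bb$, define
\[
L(\bb)\;=\;\{i\in[p]\mid\bb-\be_i+\be_j\in\sP\text{ for some }j>i\}.
\]
Expanding the products in the definition of the cave polynomial gives
\begin{equation}\label{eq_cave}
\cave_\sP(\bt)\;=\;\sum_{\bb\in\sP}\ \sum_{S\subseteq L(\bb)}(-1)^{|S|}\,\bt^{\bb-\be_S}.
\end{equation}
Every exponent here lies in $I(\sP)$, since $b_i\ge1$ for $i\in L(\bb)$.
A term with exponent $\bn$ has sign $(-1)^{r-|\bn|}$, so no terms cancel.

\begin{lemma}\label{lem_lex}
Let $\bn\in\ZZ^p$ and let $\bb\ge\bn$ be a base.
Then $\bb$ is the $\prec$-first base above $\bn$ if and only if $b_i=n_i$ for all $i\in L(\bb)$.
\end{lemma}

\begin{proof}
If $i\in L(\bb)$ and $b_i>n_i$, then some $\bb-\be_i+\be_j$ with $j>i$ is an earlier base above $\bn$.
Conversely, let $\bb'\prec\bb$ be a base above $\bn$, and let $i$ be the first coordinate where $\bb'$ and $\bb$ differ.
Then $b_i>b_i'\ge n_i$.
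The exchange property gives $j$ with $b_j<b_j'$ and $\bb-\be_i+\be_j\in\sP$.
The choice of $i$ forces $j>i$, so $i\in L(\bb)$.
\end{proof}

\begin{proposition}\label{prop_mobius}
For every $\bn\in\ZZ^p$, the coefficient of $\bt^\bn$ in $\cave_\sP(\bt)$ is $\mu_\sP(\bn)$.
\end{proposition}

\begin{proof}
Call this coefficient $c(\bn)$. It vanishes outside $I(\sP)$, so by \eqref{eq_mobius} it suffices to prove that $\sum_{\bw\ge\bn}c(\bw)=1$ for each lattice point $\bn\in I(\sP)$.
By \eqref{eq_cave}, the sum equals
\[
\sum_{\bb\in\sP,\ \bb\ge\bn}\ \ \sum_{S\subseteq\{i\in L(\bb)\,\mid\,b_i>n_i\}}(-1)^{|S|}.
\]
The inner sum is $1$ if $b_i=n_i$ for all $i\in L(\bb)$, and it is $0$ otherwise.
By Lemmas~\ref{lem_extend} and~\ref{lem_lex}, exactly one base contributes $1$.
\end{proof}

We now come to the main step.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Since \eqref{eq_cave} has no cancellation, Proposition~\ref{prop_mobius} shows that $\mu_\sP(\bn)\ne0$ if and only if $\bn=\bb-\be_S$ for some $\bb\in\sP$ and $S\subseteq L(\bb)$.

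Suppose that $\bn$ has this form, and let $J\ne\varnothing$. Then $\bn(J)\le\bb(J)\le f(J)$ and
\[
\bn(J)\;=\;\bb(J)-|S\cap J|\;\ge\;g(J)-|J|.
\]
Equality would require $\bb(J)=g(J)$ and $J\subseteq S$.
But then $i=\max J$ lies in $L(\bb)$, so there is a base $\bb'=\bb-\be_i+\be_j$ with $j\notin J$.
This base has $\bb'(J)=g(J)-1$, which is impossible. Hence \eqref{eq_ineq} holds.

Conversely, assume \eqref{eq_ineq}.
By Lemma~\ref{lem_extend} there are bases $\bb\ge\bn$.
Choose one for which the set $S=\{k\mid b_k>n_k\}$ has the most elements, and among these choose the $\prec$-last.
Fix $i\in S$ and let $T=\{j\mid\bb-\be_i+\be_j\in\sP\}$.
Lemma~\ref{lem_tight} and \eqref{eq_ineq} give
\[
\bb(T)\;=\;g(T)\;<\;\bn(T)+|T|.
\]
So some $j\in T$ has $b_j=n_j$, that is, $j\notin S$.
The vector $\bb'=\bb-\be_i+\be_j$ is then another base above $\bn$.
If $b_i\ge n_i+2$, it exceeds $\bn$ in $|S|+1$ coordinates, contrary to the choice of $\bb$.
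Thus $b_i=n_i+1$, and $\bb'$ exceeds $\bn$ in exactly $|S|$ coordinates.
The choice of $\bb$ now forces $\bb'\prec\bb$, which means that $j>i$. Hence $i\in L(\bb)$.
As $i\in S$ was arbitrary, $\bn=\bb-\be_S$ with $S\subseteq L(\bb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(i) Let $E=\{0\}\cup[p]$. Define $F(E)=r$ and, for $X\subsetneq E$,
\[
F(X)\;=\;f(X\setminus\{0\})+h(X),\qquad\text{where}\quad
h(X)=\begin{cases}p-|X|&\text{if }0\in X,\\ 0&\text{if }0\notin X.\end{cases}
\]
The function $h$ is submodular. Indeed, it satisfies \eqref{eq_sub} with equality if $0$ lies in both or neither of $X$ and $Y$. If $0\in X\setminus Y$, the inequality reads $p-|X\cup Y|\le p-|X|$.
Therefore $F$ satisfies \eqref{eq_sub} whenever $X\cup Y\ne E$.

Let $\bn\in\ZZ^p$, put $\bu=(r-|\bn|,\bn)\in\ZZ^E$, and let $J\subseteq[p]$ be nonempty.
For $X=J$, the condition $\bu(X)\le F(X)$ is the upper bound in \eqref{eq_ineq}.
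For $X=E\setminus J$, it reads
\[
r-\bn(J)\;\le\;f([p]\setminus J)+|J|-1,
\]
which is the lower bound.
These two cases cover all $X\ne\varnothing,E$.
The cave polynomial has degree $r$, so by Proposition~\ref{prop_mobius} and Theorem~\ref{thmB} its homogenized support is exactly $\sQ(F)$.
This set has the exchange property by Lemma~\ref{lem_tight}, and so it is a polymatroid by Remark~\ref{rem_facts}(a).

\smallskip
(ii) The identity is Proposition~\ref{prop_mobius}. Together with (i), it gives Conjecture~\ref{conj2}.

\smallskip
(iii) List the bases of $\sP^\vee$ as $\bb_1\prec\cdots\prec\bb_N$, and compute the sets $L(\bb_k)$ in $\sP^\vee$.
Let $I_k=(\bx^{\bm-\bb_1},\ldots,\bx^{\bm-\bb_k})$, so that $I_0=0$ and $I_N=I_\sP$.
For $\bu\in\NN^p$, the monomial $\bx^{\bu}\bx^{\bm-\bb_k}$ lies outside $I_{k-1}$ exactly when $\bb_k$ is the first base above $\bb_k-\bu$.
By Lemma~\ref{lem_lex}, this happens exactly when $u_j=0$ for all $j\in L(\bb_k)$. Hence
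\[
I_k/I_{k-1}\;\cong\;\big(R/(x_j\mid j\in L(\bb_k))\big)\big(-(\bm-\bb_k)\big).
\]
Resolve these quotients by Koszul complexes. The horseshoe lemma assembles them into a $\ZZ^p$-graded free resolution of $I_\sP$ with
\[
F_i\;=\;\bigoplus_{\bb\in\sP^\vee}\ \bigoplus_{S\subseteq L(\bb),\ |S|=i}R\big(-(\bm-\bb+\be_S)\big).
\]
Each $F_i$ is generated in total degree $r+i$, so this resolution is minimal.
Its shifts are the vectors $\bm-\bn$, where $\bn$ runs over the exponents of the terms of \eqref{eq_cave} for $\sP^\vee$, and the signs $(-1)^i=(-1)^{|S|}$ agree.
This proves the formula for $\mathcal{K}(I_\sP;\bt)$.
The formula for $\HS_i(I_\sP)$ follows from Proposition~\ref{prop_mobius}, since \eqref{eq_cave} has no cancellation.

Thus $\HS_i(I_\sP)$ is generated by the monomials $\bx^{\bm-\bn}$ with $\bn\in\mathscr{C}_i$, where $\mathscr{C}_i$ is the slice $u_0=i$ of the homogenized M\"obius support of $\sP^\vee$.
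An exchange between two vectors involves only coordinates in which they differ, so $\mathscr{C}_i$ inherits the exchange property from (i).
Its elements lie below $\bm$.
Hence $\mathscr{C}_i$ is either empty or a polymatroid with cage $\bm$. In the first case $\HS_i(I_\sP)=0$, and in the second $\bm-\mathscr{C}_i$ is a polymatroid by Remark~\ref{rem_facts}(b).
This proves Conjecture~\ref{conj1}.

\smallskip
(iv) For $\bn\in\NN^p$, put $s_\bn(\sP)=\sum_{\bw\ge\bn}\mu_\sP(\bw)$.
By \eqref{eq_mobius}, this is $1$ if $\bn\in I(\sP)$ and $0$ otherwise.
By Lemma~\ref{lem_extend}, we have $\bn\in I(\sP)$ if and only if $B(\sP)$ meets $\bn+\RR^p_{\ge0}$. Therefore
\[
s_\bn(\sP)\;=\;\chi\big(\one_{B(\sP)}\cdot\one_{\bn+\RR^p_{\ge0}}\big),
\]
with $\chi$ as in Remark~\ref{rem_facts}(c).
The right side is linear in $\one_{B(\sP)}$, so $s_\bn$ is valuative.
Inclusion--exclusion gives $\mu_\sP(\bn)=\sum_{S\subseteq[p]}(-1)^{|S|}s_{\bn+\be_S}(\sP)$.
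By (ii), every coefficient of the cave polynomial is therefore valuative.
\end{proof}

\begin{remark}\label{rem_shifts}
Passing from $\sP$ to $\sP^\vee$ replaces $f(J)$ by $\bm(J)-g(J)$ and $g(J)$ by $\bm(J)-f(J)$.
So Theorem~\ref{thmA}(iii) and Theorem~\ref{thmB} describe the shifts without reference to a cage:
\[
\HS_i(I_\sP)\;=\;\big(\bx^\ba\ \big|\ |\ba|=r+i\ \text{ and }\ g(J)\le\ba(J)<f(J)+|J|\ \text{ for all }\varnothing\ne J\subseteq[p]\big).
\]
For $i=1$, an explicit description of $\HS_1(I_\sP)$ was already found by Bandari; see \cite[\S4]{FL}.
\end{remark}

We close by computing two small cases.

\begin{example}
Take the polymatroid on $[3]$ used as the example in \cite{CMS}. It has $f(\{1\})=f(\{2\})=2$ and $f(\{3\})=f(\{1,2\})=4$, and all other nonempty sets have rank $5$.
The inequalities of Remark~\ref{rem_shifts} reduce to
\[
\mathbf{0}\le\ba\le(2,2,4)\qquad\text{and}\qquad5\le|\ba|\le7.
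\]
There are $8$, $6$, and $3$ solutions of degrees $5$, $6$, and $7$. They are the $17$ exponents of the $K$-polynomial displayed in \cite{CMS}.

The inequalities for intermediate sets $J$ cannot be dropped in general.
For $I_\sP=(x_1,x_2,x_3)^2$, every nonempty set has rank $2$, and the shifts are the vectors $\ba\in\NN^3$ with $a_j\le2$, $a_j+a_k\le3$ for $j\ne k$, and $2\le|\ba|\le4$.
The middle condition excludes $(2,2,0)$ and its permutations, leaving $\HS_2(I_\sP)=x_1x_2x_3\cdot(x_1,x_2,x_3)$.
\end{example}

\end{document}
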